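# Monotonicity, local energy decay, and absence of breathers for the Benjamin–Bona–Mahony equation inside the radiation cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider finite energy solutions of the Benjamin–Bona–Mahony equation $u_t-u_{xxt}+(u+u^2)_x=0$ on the real line. Kwak and Muñoz proved that small solutions decay outside the cone $-t/8\le x\le t$ occupied by linear waves, and asked what happens inside it. We answer this question for all positive velocities, up to and including the speed of sound. Every solution with small $H^1$ norm tends to zero uniformly on $\sqrt t\le x\le t+o(t)$, and its local energy tends to zero uniformly on $\eta t\le x\le t+o(t)$ for each $\eta>0$. On $|x|\le\sqrt t$ it decays in the time mean. No localization of the data is required. The energy may even be large, provided that the amplitude is small near the region in question, so that the radiation of perturbed solitary waves is covered as well. The proof combines the two energy-type conservation laws into an indefinite density whose flux across a given ray is nonnegative up to an explicit derivative. We test this law with weights that contract at each point where the solution fails to be small. Negative velocities remain open.

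## 1. Introduction

The Benjamin–Bona–Mahony (BBM) equation [3] is a standard model for long waves travelling along a shallow channel, and it has been compared in detail with wave tank measurements [4]. A disturbance is expected to split into solitary waves, which outrun all linear waves, and an oscillatory tail, which spreads and dies out. The second half of this picture is difficult to prove. Collisions of solitary waves are inelastic [13], inverse scattering is not available, and a quadratic nonlinearity in one dimension is too strong for the usual scattering arguments. In this work we prove decay of the forward moving part of the tail.

The equation reads

$$
u_t-u_{xxt}+(u+u^2)_x=0,\qquad u(0)=u_0\in H^1(\mathbb R), \tag{1.1}
$$

with $u$ real-valued. It has a unique global solution $u\in C^1(\mathbb R;H^1(\mathbb R))$, and the $H^1$ norm is conserved [3]. Linear waves of wave number $k$ travel with the group velocity

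$$
c_g(k)=\frac{1-k^2}{(1+k^2)^2}\in\Big[-\frac18,1\Big], \tag{1.2}
$$

so they fill the *radiation cone* $-t/8\le x\le t$. For each speed $c$ above the sound speed $1$ there is a solitary wave $Q_c(x-ct)$, where

$$
Q_c(x)=\tfrac32(c-1)\operatorname{sech}^2\Big(\tfrac12\sqrt{\tfrac{c-1}{c}}\,x\Big). \tag{1.3}
$$

A ray $x=vt$ outside the cone is crossed by all linear waves in the same direction. This gives a coercive quadratic flux which absorbs the nonlinear terms. On a ray inside the cone, the waves with $c_g(k)=v$ do not cross at all. The quadratic flux vanishes on them, and the sign is decided by the mean flow and the second harmonic that they generate. A further difficulty appears as $v\uparrow1$. Then $k\to0$, and no fixed smallness assumption makes the nonlinearity weak compared with the dispersion.

For $u^p$ in place of $u^2$, decay of small localized solutions was proved by Albert [1] for large $p$, by Morgan [15] for $p=4$, and by Chen and Zhang [5] for $p=5$. Asymptotic stability of solitary waves in the energy space [6, 7, 8, 14] gives convergence near the wave or in regions $x\ge(1+\delta)t$. Ifrim and Tataru [10] obtained global dispersive bounds for small non-localized data for a broad class of defocusing cubic flows with phase rotation symmetry, a class that does not contain (1.1).

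The two closest works are the following. Kwak and Muñoz [11] proved that small $H^1$ solutions tend to zero in $H^1$ on $x\le-(\frac18+\delta)t$ and on $x\ge(1+\delta)t$, and posed decay in $(-t/8,t)$ as an open problem. Alejo, Cortez, Kwak and Muñoz [2] proved decay on $|x-t|\lesssim\sqrt t/\log t$ for solutions of any size, under the a priori assumption that $u(t)$ stays bounded in $L^1$. They also excluded breathers of speed $1$ with $xu\in L^1$, and those of speed $0$ under further conditions on $\int u_0$. We know of no decay result for general small solutions along a prescribed ray with $0<v<1$.

To address the question raised in [11], we

- derive a monotonicity formula along every ray with $0\le v\le1$, with constants independent of $v$, cf. Theorems 3.1 and 3.2;
- deduce from it, for all small $H^1$ data, that
$$
\lim_{t\to\infty}\ \sup_{\sqrt t\le x\le t+o(t)}|u(t,x)|=0,
$$
together with local energy decay at positive velocities and decay in the time mean on $|x|\le\sqrt t$, cf. Theorems 4.2 and 4.3;
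- obtain the same decay behind perturbed solitary waves of any speed $c>1$, and exclude small breathers with velocity in $[0,1]$, cf. Corollaries 5.1 and 5.2.

Weighted combinations of the two conservation laws were already used in [8, 11], following Martel and Merle [12]. Unlike the combinations in [11], ours is indefinite, its flux is positive only at fourth order, and one smallness threshold serves all velocities. Unlike [2], we assume nothing about the $L^1$ norm. The part $-t/8\le x<-\sqrt t$ of the cone is not covered, for a reason explained in Section 5.

Section 2 collects notation and conservation laws. Section 3 contains the flux inequalities, and Section 4 turns them into decay. Applications and the limits of the method are discussed in Section 5, followed by conclusions in Section 6.

## 2. Notation and auxiliary results

The letters $C$ and $c_0$ denote positive constants that may change from line to line. They are absolute unless stated otherwise. For a solution $u$ of (1.1) we set

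$$
w=(1-\partial_x^2)^{-1}(u+u^2)=\tfrac12e^{-|\cdot|}*(u+u^2).
$$

Then $w\in C^1(\mathbb R;H^3(\mathbb R))$ and

$$
u_t=-w_x,\qquad w_{xx}=w-u-u^2. \tag{2.1}
$$

We use the densities and fluxes

$$
P=\tfrac12(u^2+u_x^2),\quad F_P=uw-E,\qquad E=\tfrac12u^2+\tfrac13u^3,\quad F_E=\tfrac12(w^2-w_x^2).
$$

By (2.1) we have $P_t=-uw_x-u_x(w-u-u^2)$ and $E_t=-(w-w_{xx})w_x$. Hence

$$
\partial_tP+\partial_xF_P=0,\qquad \partial_tE+\partial_xF_E=0 \tag{2.2}
$$

in $C(\mathbb R;L^1(\mathbb R))$.

The *local amplitude* is $a=|u|+|w|+|w_x|$, and we put $\mathcal N=\|u_0\|_{H^1}^2+\|u_0\|_{H^1}^4$. Conservation of the $H^1$ norm and the inequality $\|u\|_{L^\infty}\le\|u\|_{H^1}$ give, for all $t$,

$$
\|a\|_{L^2}^2+\|u_x\|_{L^2}^2+\|P\|_{L^1}+\|E\|_{L^1}\le C\mathcal N. \tag{2.3}
$$

If $|u(t,\cdot)|\le\varepsilon\le1$ on $[x-d,x+d]$, the convolution formula yields

$$
a(t,x)\le5\varepsilon+2e^{-d}\|(u+u^2)(t)\|_{L^\infty}. \tag{2.4}
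$$

On an interval $\Omega$ of length at least one, the fundamental theorem of calculus applied to $u^2$ and $u^3$ gives

$$
\|u\|_{L^\infty(\Omega)}^2\le C\|u\|_{L^2(\Omega)}\|u\|_{H^1(\Omega)},\qquad
\|u\|_{L^\infty(\Omega)}^6\le C\|u\|_{L^4(\Omega)}^4\|u\|_{H^1(\Omega)}^2. \tag{2.5}
$$

Finally, to each $v\in[0,1]$ we associate the unique $k\in[0,1]$ with $c_g(k)=v$, and we write

$$
\lambda=1+k^2\in[1,2],\qquad\text{so that}\qquad v\lambda^2=2-\lambda=1-k^2. \tag{2.6}
$$

## 3. Positivity of the flux across subsonic rays

We first prove an inequality for functions of one variable, which describes the long wave limit $v\to1$. We then pass to the full equation. The first inequality involves no smallness assumption, and this is what makes the later constants uniform up to the speed of sound.

For a $C^2$ function $\varphi$ on an interval and numbers $A$, $B$ and $k\ge0$, let

$$
Y=\varphi_{xx}+k^2\varphi+\varphi^2,\qquad \Gamma_{A,B}=AY^2-B\varphi^2Y-\tfrac13k^2\varphi^3. \tag{3.1}
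$$

**Theorem 3.1** [Long wave inequality]. *For every $k\ge0$ there is a function $N\in C^1(\mathbb R^2)$ such that, for every real $C^2$ function $\varphi$, the quantity $h_0=\Gamma_{3/2,1}+\partial_x[N(\varphi,\varphi_x)]$ satisfies*

$$
h_0\ge c_0(Y^2+\varphi^4),\qquad |N(\varphi,\varphi_x)|\le C|\varphi_x|\sqrt{h_0} \tag{3.2}
$$

*at every point. The constants do not depend on $k$.*

*Proof.* See Appendix A. ∎

Up to a derivative, $\Gamma_{3/2,1}$ is a flux for the Korteweg–de Vries equation in a moving frame. Tao [17] obtained monotonicity formulae from such fluxes for defocusing nonlinearities. Here the nonlinearity is focusing, and the correction $N$ is algebraic rather than polynomial. Adding a total derivative to make an integrand nonnegative is the classical calibration device of the calculus of variations.

For $v\in[0,1]$ we now define

$$
J=P-\lambda E,\qquad F_J=F_P-\lambda F_E,\qquad Z=u-\lambda w.
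$$

The quadratic part of $\int J$ has the symbol $\frac12(\xi^2-k^2)$. It is negative on waves faster than $v$ and positive on slower ones, so both kinds carry $J$ across the ray in the same direction. At the linear level, $Z$ vanishes exactly on the waves that travel with the ray.

**Theorem 3.2** [Nonlinear flux inequality]. *There is an absolute constant $\varepsilon_1\in(0,\frac14]$ with the following property. For every solution $u$ of (1.1) and every $v\in[0,1]$, one can write*

$$
\begin{aligned}
vJ-F_J&=h+\tfrac v2Z_x^2+\partial_xR, &\qquad J&=\tfrac12Z_x^2+J^\flat,\\
vP-F_P&=\tfrac v2Z_x^2+K_P, & vE-F_E&=K_E,
\end{aligned} \tag{3.3}
$$

*with $h$ continuous and $R(t)\in H^1_{\rm loc}$. Each $f\in\{R,J^\flat,K_P,K_E\}$ has the form $f=\partial_xf_1+f_2$, with $f_1,f_2$ continuous and $f_1(t)\in H^1_{\rm loc}$. At every point where $a\le\varepsilon_1$,*

$$
h\ge c_0(Z^2+u^4),\qquad |f_1|\le Ca^2,\qquad |f_2|\le Ca\sqrt h. \tag{3.4}
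$$

*Proof.* See Appendix B. ∎

The term $u^4$ in (3.4) expresses that waves with $k\le1$ are defocusing in the sense of modulation theory [19]. That a defocusing sign should force dispersion without localization of the data is the guiding principle of [10], where it is implemented through interaction Morawetz estimates. We proceed differently, because (3.4) is available only near one ray and we have no control over the backward part of the cone.

## 4. Decay by means of contracting weights

Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$, and let $\Psi(\xi)=\int_{-\infty}^\xi\chi^2$. Given a centre $X(t)$ and a width $L(t)$, we put $\xi=(x-X(t))/L(t)$ and

$$
I(t)=\int\Psi(\xi)J\,dx,\qquad H(t)=\int\chi(\xi)^2\Big(h+\frac v4Z_x^2\Big)dx,\qquad \Lambda=|X'-v|+|L'|.
$$

By (2.3) we have $|I|\le C\mathcal N$, whatever $X$ and $L$ are.

Suppose that $a\le\varepsilon_1$ on $|x-X|\le L$, and let $g$ be one of the functions $\chi^2$, $\xi\chi^2$, $\chi\chi'$, so that $|g|\le C\chi$. Integration by parts, (3.4), (2.3) and the Cauchy–Schwarz inequality give

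$$
\Big|\int g(\xi)f\,dx\Big|\le C\Big(\frac{\mathcal N}{L}+\sqrt{\mathcal NH}\Big),\qquad f\in\{R,J^\flat,K_P,K_E\}. \tag{4.1}
$$

**Proposition 4.1.** *Let $v\in[0,1]$, and let $X$ and $L\ge1$ be Lipschitz functions on $[t_-,t_+]$. Assume that*

$$
X'-|L'|\ge\frac v2\quad\text{a.e.},\qquad a(t,x)\le\varepsilon_1\quad\text{for }|x-X(t)|\le L(t). \tag{4.2}
$$

*Then*

$$
I(t_+)-I(t_-)+\frac12\int_{t_-}^{t_+}\frac HL\,dt\le C\mathcal N\int_{t_-}^{t_+}\Big(\frac{\Lambda^2}{L}+\frac1{L^3}\Big)dt. \tag{4.3}
$$

*Proof.* See Appendix C. ∎

Weights of growing width were used by Muñoz and Ponce [16] and in [2]. With such weights, (4.3) gives only averaged information, since the factor $1/L$ makes rare concentrations invisible. We therefore let the weight depend on the solution. It contracts to a fixed width $\ell$ at each hypothetical concentration and widens in between. Every concentration will lower $I$ by a multiple of $\ell^{-1/2}$, whereas the passage to the next one raises it by at most $O(\ell^{-1})+o(1)$.

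From now on, $\varepsilon_0=\varepsilon_1/6$.

**Theorem 4.2** [Decay along a ray]. *Let $u$ be a solution of (1.1) of any energy, and let $v\in[0,1]$. Assume that there are $\delta,t_0>0$ such that $|u(t,x)|\le\varepsilon_0$ whenever $t\ge t_0$ and $|x-vt|\le\delta t$. Let $t_n\to\infty$ and $x_n/t_n\to v$.*

1. *If $v>0$, then $\|u(t_n)\|_{H^1(x_n-1,\,x_n+1)}\to0$.*
2. *If $v=0$ and $x_n\ge\sqrt{t_n}$, then $\|u(t_n)\|_{L^2(x_n-1,\,x_n+1)}\to0$.*

*Moreover, for all sufficiently large $T$ and all $1\le L\le\delta T/4$,*

$$
\int_T^{2T}\!\!\int_{|x-vt|\le L}u^4\,dx\,dt\le C\mathcal N\Big(L+\frac T{L^2}\Big). \tag{4.4}
$$

*Proof.* By (2.4), after increasing $t_0$ we have $a\le\varepsilon_1$ on the cone
$$
\mathcal C=\{t\ge t_0,\ |x-vt|\le\delta t/2\}.
$$
Estimate (4.4) follows from (4.3) and (3.4) with $X=vt$ and constant width $2L$.

Let $\rho=P$ if $v>0$, and $\rho=E$ if $v=0$. On $\mathcal C$ we have $u^2/4\le E\le u^2$. If assertion 1 or 2 fails, then along a subsequence

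$$
\int_{x_n-1}^{x_n+1}\rho(t_n,x)\,dx\ge2\mu>0. \tag{4.5}
$$

Let $\ell\ge2$ be a large number, to be fixed at the end, and put $\tau=\ell^{3/2}$ and $s_n=t_n+\tau$. In the rest of the proof, constants may depend on $v$, $\mathcal N$ and $\mu$, but not on $\ell$ or $n$.

*First, we show that each concentration lowers $I$.* On $[t_n,s_n]$ take $X=x_n+v(t-t_n)$ and $L=\ell$. For large $n$ the window $|x-X|\le L$ lies in $\mathcal C$. Let
$$
m(t)=\int\chi(\xi)^2\rho\,dx,
$$
so that $m(t_n)\ge2\mu$. By (2.2),
$$
m'=-\frac2\ell\int\chi\chi'\,(v\rho-F_\rho)\,dx.
$$
If $v>0$, then $\int\chi Z_x^2\,dx\le C\sqrt H$ by (2.3) and the Cauchy–Schwarz inequality. Hence in both cases (3.3) and (4.1) give

$$
|m'|\le\frac C\ell\Big(\frac1\ell+\sqrt H\Big). \tag{4.6}
$$

Furthermore, $\int\chi^2u^2\,dx\le C\sqrt{\ell H}$ by (3.4). Using $P=\lambda E+\frac12Z_x^2+J^\flat$ when $v>0$, we obtain in both cases

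$$
m\le C\Big(\sqrt{\ell H}+\frac1\ell\Big). \tag{4.7}
$$

Set $G_n=\ell^{-1}\int_{t_n}^{s_n}H\,dt$, and let $\ell$ be large. If $m\ge\mu$ on all of $[t_n,s_n]$, then (4.7) gives $H\ge c_0/\ell$ there, and so $G_n\ge c_0\tau\ell^{-2}=c_0\ell^{-1/2}$. Otherwise, (4.6) gives

$$
\mu\le\int_{t_n}^{s_n}|m'|\,dt\le C\frac{\tau}{\ell^2}+\frac C\ell\sqrt{\tau\ell G_n}=C\ell^{-1/2}+C\ell^{1/4}\sqrt{G_n},
$$

and again $G_n\ge c_0\ell^{-1/2}$. Since $\Lambda=0$ on this interval, (4.3) yields

$$
I(s_n)-I(t_n)\le-c_0\ell^{-1/2}+C\ell^{-3/2}. \tag{4.8}
$$

*Second, we connect consecutive concentrations.* Let $y_n=x_n-vt_n=o(t_n)$. Passing to a further subsequence, we may assume that $s_n\le t_{n+1}/2$, and in the case $v=0$ also that $y_n\le\frac14\sqrt{t_{n+1}}$. Put

$$
T_n=t_{n+1}-s_n,\qquad \Delta_n=y_{n+1}-y_n,\qquad D_n=|\Delta_n|+\sqrt{T_n}.
$$

Then $D_n/T_n\to0$. On $[s_n,t_{n+1}]$ let $\sigma=(t-s_n)/T_n$ and $b=\sigma(1-\sigma)$, and define

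$$
L=L_1+D_nb^2,\qquad L_1=\big(\ell^2+\tfrac14T_nb\big)^{1/2}.
$$

This function equals $\ell$ at both ends. It increases on the first half of the interval and decreases on the second, so its total variation satisfies

$$
V_n\le\tfrac12\sqrt{T_n}+\tfrac18D_n\le D_n.
$$

We continue $X$ from $X(s_n)=x_n+v\tau$ by

$$
X'=v+|L'|+\frac{6(\Delta_n-V_n)}{T_n}\,b.
$$

Since $\int6b\,dt=T_n$, we arrive at $X(t_{n+1})=x_{n+1}$. Thus $X$ and $L$ are continuous and locally Lipschitz across all the intervals.

We now verify (4.2) for large $n$. If $v>0$, then $X'-|L'|\ge v-3D_n/T_n\ge v/2$. If $v=0$, then $x_{n+1}\ge\sqrt{t_{n+1}}$ implies $\Delta_n\ge\frac34\sqrt{T_n}$. Therefore $V_n\le\frac58\sqrt{T_n}+\frac18\Delta_n\le\Delta_n$, which gives $X'-|L'|\ge0$.

Treating $\sigma\le\frac12$ and $\sigma\ge\frac12$ separately, we find $\int_{s_n}^t|L'|\le\sqrt t+2D_n\sigma$. Consequently

$$
|X-vt|+L\le|y_n|+\ell+\int_{s_n}^t\Lambda\le|y_n|+\ell+2\sqrt t+7\frac{D_n}{T_n}\,t,
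$$

and the window stays in $\mathcal C$ for large $n$.

It remains to estimate the right-hand side of (4.3). We have $|L_1'|\le1/(8L_1)$ and $|(D_nb^2)'|\le2D_nb/T_n$, hence
$$
\Lambda\le\frac1{4L_1}+\frac{16D_nb}{T_n}.
$$
Since $L\ge L_1$ and $L\ge D_nb^2$, it follows that

$$
\frac{\Lambda^2}L+\frac1{L^3}\le C\Big(\frac1{L_1^3}+\frac{D_n}{T_n^2}\Big).
$$

From $b\ge\frac12\min(\sigma,1-\sigma)$ we get
$$
\int_{s_n}^{t_{n+1}}L_1^{-3}\,dt\le2\int_0^\infty(\ell^2+s/8)^{-3/2}\,ds=\frac{32}\ell.
$$
Proposition 4.1 therefore gives

$$
I(t_{n+1})-I(s_n)\le C\Big(\frac1\ell+\frac{D_n}{T_n}\Big). \tag{4.9}
$$

*Third, we conclude.* Adding (4.8) and (4.9), we obtain

$$
I(t_{n+1})-I(t_n)\le-c_0\ell^{-1/2}+C\ell^{-1}+CD_n/T_n.
$$

The constants do not depend on $\ell$, so we may take $\ell$ from the outset so large that $C\ell^{-1}\le\frac14c_0\ell^{-1/2}$. Then $I(t_{n+1})-I(t_n)\le-\frac12c_0\ell^{-1/2}$ for all large $n$. This contradicts $|I|\le C\mathcal N$. ∎

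Since $\varepsilon_0$ does not depend on $v$, the statements for individual rays combine to give our main result.

**Theorem 4.3** [Uniform decay in the forward cone]. *Let $u$ be a solution of (1.1) with $\|u_0\|_{H^1}\le\varepsilon_0$. More generally, let $u$ be any solution for which there are $\delta,t_0>0$ with*

$$
|u(t,x)|\le\varepsilon_0\qquad\text{for }t\ge t_0,\quad-\delta t\le x\le(1+\delta)t. \tag{4.10}
$$

*Then, for every $\eta\in(0,1)$ and every nonnegative function $\gamma(t)=o(t)$,*

$$
\lim_{t\to\infty}\ \sup_{\eta t\le x\le t+\gamma(t)}\|u(t)\|_{H^1(x-1,\,x+1)}=0, \tag{4.11}
$$

$$
\lim_{t\to\infty}\ \sup_{\sqrt t\le x\le t+\gamma(t)}|u(t,x)|=0, \tag{4.12}
$$

$$
\frac1T\int_T^{2T}\sup_{|x|\le\sqrt t}|u(t,x)|^6\,dt=O(T^{-1/2})\qquad\text{as }T\to\infty. \tag{4.13}
$$

*Proof.* The first hypothesis implies (4.10), and (4.10) implies the hypothesis of Theorem 4.2 for every $v\in[0,1]$. Suppose that (4.11) or (4.12) fails along a sequence $(t_n,x_n)$. Along a subsequence, $x_n/t_n\to v\in[0,1]$, with $v\ge\eta$ in the case of (4.11). This contradicts Theorem 4.2, combined with the first inequality in (2.5).

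Finally, (4.13) follows from (4.4) with $v=0$ and $L=\sqrt{2T}$, and the second inequality in (2.5). ∎

## 5. Applications and range of velocities

We call $u$ a *breather of velocity $v$* if $u(t+T_*,x+vT_*)=u(t,x)$ for some $T_*>0$ and all $t,x$.

**Corollary 5.1** [Absence of small breathers]. *Equation (1.1) has no nonzero breather with velocity $v\in[0,1]$ and $\sup|u|\le\varepsilon_0$.*

*Proof.* Take $L=T^{1/3}$ in (4.4). The right-hand side is $O(T^{2/3})$. For a nonzero breather, the left-hand side grows at least linearly in $T$. ∎

In contrast to the corresponding remarks in [2], this requires neither spatial decay beyond $H^1$ nor a condition on $\int u_0$. The next corollary complements the stability results [6, 7, 14] by describing the region behind the solitary wave.

**Corollary 5.2** [Radiation behind a solitary wave]. *For every $c>1$ there is $\alpha>0$ such that (4.11)–(4.13) hold whenever $\|u_0-Q_c\|_{H^1}\le\alpha$.*

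*Proof.* We use orbital stability [18], as recalled in the introduction of [6]. For each $\varepsilon>0$ there is $\alpha>0$ such that $\|u(t)-Q_c(\cdot-z(t))\|_{H^1}\le\varepsilon$ for all $t\ge0$ and some function $z$.

The flow of (1.1) over times $s\in[0,1]$ is Lipschitz on bounded subsets of $H^1$. Hence the translates of $Q_c$ by $z(t+s)$ and by $z(t)+cs$ differ by $O(\varepsilon)$ in $H^1$. For small $\varepsilon$, this forces $|z(t+s)-z(t)-cs|\le\frac12(c-1)$. It follows that $z(t)-\frac12(c+1)t$ is bounded below. If also $\varepsilon\le\varepsilon_0/2$, then (4.10) holds with $\delta=\frac14(c-1)$. ∎

The right end of the range in Theorem 4.3 is sharp. By (1.3), $\|Q_c\|_{H^1}\to0$ as $c\downarrow1$. Thus $t+\gamma(t)$ cannot be replaced by $(1+\delta)t$ for any $\delta>0$, however small the data are.

At the left end, the method meets an obstruction. For $-\frac18<v<0$, the function $c_g(\xi)-v$ changes sign at two positive wave numbers. The quadratic part of the flux of $\alpha P+\beta E$ across the ray has the symbol

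$$
\tfrac12\big(\alpha(1+\xi^2)+\beta\big)\big(c_g(\xi)-v\big).
$$

The first factor changes sign at most once on $\xi>0$, so no nontrivial combination has a flux of one sign. In addition, the larger of the two wave numbers exceeds $\sqrt3$, where small periodic BBM waves are modulationally unstable [9]. Formal theory then predicts long-lived envelope solitons. We make no claim about decay at these velocities.

## 6. Conclusions

We have shown that finite energy BBM waves of small amplitude die out uniformly in the forward part of the radiation cone, including its sonic boundary. This answers the question of Kwak and Muñoz for all velocities in $(0,1]$, and in the time mean for velocity $0$. The proof uses only the two conservation laws (2.2), a pointwise inequality for a combination of their fluxes, and weights adapted to the solution.

Three questions remain. The first is convergence along all times on $|x|\le\sqrt t$. There the flux no longer controls $Z_x^2$, and our weights cannot move to the left. The second is whether the amplitude restriction can be removed, at least near the speed of sound, where Theorem 3.1 holds without it. The third is the behaviour at negative velocities, which will require a different mechanism.

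## Appendix A. Proof of Theorem 3.1

First, we derive a general identity. Write $p=\varphi_x$, so that $p_x=Y-k^2\varphi-\varphi^2$. For $M\in C^1(\mathbb R^2)$ and
$$
N=-\tfrac13\varphi^2p-M(\varphi,p),
$$
the chain rule gives

$$
\Gamma_{A,B}+\partial_xN=AY^2-\big((B+\tfrac13)\varphi^2+M_p\big)Y+\tfrac13\varphi^4+(k^2\varphi+\varphi^2)M_p-\tfrac23\varphi p^2-pM_\varphi. \tag{A.1}
$$

Now let $A=\frac32$ and $B=1$. Regard $M$ as a function of $p$ and $y=\varphi+\frac95k^2$, and put $d=p^2-\frac56yM_p$. Completing the square in $Y$ and using $k^2+\frac59\varphi=\frac59y$, we obtain

$$
h_0=\tfrac32\big(Y-\tfrac49\varphi^2-\tfrac13M_p\big)^2+\tfrac1{27}\varphi^4+\tfrac65k^2d+\Big[-pM_y-\tfrac23yd-\tfrac16M_p^2\Big]. \tag{A.2}
$$

We thus seek $M(y,p)$ for which $d$ and the bracket are nonnegative. This problem no longer involves $k$.

Second, we define $M$. Let $r=r(y,p)$ be the unique solution with $r\ge|y|$ of

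$$
r(r^2-y^2)=\tfrac8{15}p^2,
$$

and set

$$
q=r(r-y)\ge0,\qquad M=\tfrac32\,pq.
$$

The function $r$ is continuous. Away from $(y,p)=(0,0)$ we have $r>0$ and $3r^2-y^2>0$, so $r$ is smooth there by the implicit function theorem. With $\theta=y/r\in[-1,1]$ and $S=3-\theta^2\in[2,3]$, we have

$$
p^2=\tfrac{15}8r^3(1-\theta^2),\qquad r_y=\frac{2\theta}S,\qquad pr_p=\frac{2r(1-\theta^2)}S.
$$

It follows that

$$
M_p=\frac32\,r^2(1-\theta)\frac{7+2\theta-3\theta^2}S,\qquad M_y=-\frac32\,pr\,\frac{(1-\theta)(3-\theta)}S. \tag{A.3}
$$

Both derivatives tend to zero at the origin, so $M\in C^1(\mathbb R^2)$. Since $q=r^2(1-\theta)$, we also have $|M_p|\le7q$.

Third, we check the two signs. At the origin, $d$ and the bracket vanish. Elsewhere, (A.3) and the factorization

$$
3(1+\theta)S-2\theta(7+2\theta-3\theta^2)=(1-\theta)(9+4\theta-3\theta^2)
$$

give

$$
d=\frac58\,r^3(1-\theta)^2\,\frac{9+4\theta-3\theta^2}S\ge0.
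$$

Inserting this and (A.3), we find that the bracket in (A.2) equals $q^2\,\Pi(\theta)/(48S^2)$, where

$$
\begin{aligned}
\Pi(\theta)&=135(1+\theta)(3-\theta)S-20\theta(9+4\theta-3\theta^2)S-18(7+2\theta-3\theta^2)^2\\
&=333-234\theta-366\theta^2+306\theta^3+53\theta^4-60\theta^5\\
&=20+12\theta+(1-\theta^2)\big(313-53\theta^2-\theta(246-60\theta^2)\big).
\end{aligned}
$$

On $[-1,1]$ the last factor is at least $313-53-246>0$, so $\Pi\ge8$. Hence

$$
h_0\ge\tfrac32\big(Y-\tfrac49\varphi^2-\tfrac13M_p\big)^2+\tfrac1{27}\varphi^4+\tfrac1{54}q^2.
$$

Together with $|M_p|\le7q$, this gives $h_0\ge c_0(Y^2+\varphi^4+q^2)$. Since $|N|\le|p|\big(\frac13\varphi^2+\frac32q\big)$, both inequalities in (3.2) follow. ∎

## Appendix B. Proof of Theorem 3.2

First, we compute the flux exactly. By (2.1),

$$
w_{xx}+k^2w=-(Z+u^2). \tag{B.1}
$$

With $g=u+u^2=w-w_{xx}$, we have

$$
uw+u_xw_x=ug+(uw_x)_x,\qquad w^2+w_x^2=wg+(ww_x)_x.
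$$

These identities imply

$$
\begin{aligned}
P&=\tfrac12(Z^2+Z_x^2)+\lambda ug-\tfrac{\lambda^2}2wg+\partial_x\big(\lambda uw_x-\tfrac{\lambda^2}2ww_x\big),\\
F_E&=w^2-\tfrac12wg-\tfrac12\partial_x(ww_x).
\end{aligned}
$$

We insert them into $vJ-F_J=vP+\lambda F_E-uw+(1-v\lambda)E$. By (2.6) we have $v\lambda^2+\lambda=2$ and $1+v\lambda=2/\lambda$, and therefore

$$
vJ-F_J=\frac v2(Z^2+Z_x^2)+\frac{Z^2}\lambda-wu^2+\frac{4-\lambda}{3\lambda}u^3+\partial_x(v\lambda uw_x-ww_x).
$$

Substituting $w=(u-Z)/\lambda$ in the cubic term and $u=Z+\lambda w$ in the derivative, we obtain

$$
vJ-F_J=G+\frac v2Z_x^2+\partial_x\Big(v\lambda Zw_x-\frac{k^2}2(w^2)_x\Big), \tag{B.2}
$$

where

$$
G=AZ^2+\frac1\lambda Zu^2-\frac{k^2}{3\lambda}u^3,\qquad A=\frac{2+\lambda}{2\lambda^2}\in\Big[\frac12,\frac32\Big].
$$

Second, we reduce $G$ to the form (3.1). Let $\varphi=\lambda^2w$, which is of class $C^2$ in $x$. By (B.1),

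$$
Y=-\lambda^2(1+u+\lambda w)Z.
$$

At a point where $a\le\varepsilon_1\le\frac14$, we thus have $\lambda^2Z=-(1+O(\varepsilon_1))Y$ and $|Z|\le C|Y|$. Expanding $u=\varphi/\lambda+Z$ gives

$$
\lambda^4G=A\lambda^4Z^2+(1-k^2)\lambda\varphi^2Z-\tfrac13k^2\varphi^3+O(\varepsilon_1)Z^2.
$$

Hence

$$
\lambda^4G=\Gamma_{A,B}+O(\varepsilon_1)(Y^2+\varphi^4),\qquad B=\frac{2-\lambda}\lambda. \tag{B.3}
$$

Third, we find $N\in C^1(\mathbb R^2)$ such that $\Gamma_{A,B}+\partial_xN$ satisfies (3.2) in place of $h_0$ wherever $a\le\varepsilon_1$, uniformly in $k\in[0,1]$.

We have $|\Gamma_{A,B}-\Gamma_{3/2,1}|\le Ck^2(Y^2+\varphi^4)$. There is therefore an absolute constant $k_0\in(0,1)$ such that, for $k\le k_0$, the function $N$ of Theorem 3.1 gives $\Gamma_{A,B}+\partial_xN\ge\frac12h_0$. This settles the case $k\le k_0$.

Let $k_0\le k\le1$, and put $p=\varphi_x$, $s=\varphi^2$, $z=p^2/k^2$ and $B_1=B+\frac13$. For $M=2p^3/(9k^2)$, the cubic terms in (A.1) cancel, and its right-hand side becomes

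$$
A\Big(Y-\frac{B_1s+\frac23z}{2A}\Big)^2+\alpha_1s^2+\alpha_2sz+\alpha_3z^2,
$$

with

$$
\alpha_1=\frac13-\frac{B_1^2}{4A},\qquad \alpha_2=\frac23-\frac{B_1}{3A},\qquad \alpha_3=-\frac1{9A}.
$$

On the wave $\varphi=\cos kx$, the mean value of $\alpha_1s^2+\alpha_2sz+\alpha_3z^2$ is $\kappa/8$, where

$$
\kappa=3\alpha_1+\alpha_2+3\alpha_3=\frac53-\frac{3B^2+\frac{10}3B+\frac{19}9}{4A}=\frac{39\lambda-24-8\lambda^2}{9(2+\lambda)}.
$$

The last numerator is concave and takes the values $7$ and $22$ at $\lambda=1$ and $\lambda=2$. Thus $\kappa\ge\frac7{36}$.

The oscillating harmonics of this quartic expression can be removed by the identities

$$
\partial_x\frac{\varphi^3p}{k^2}=3sz-s^2+\frac{\varphi^3}{k^2}(Y-s),\qquad
\partial_x\frac{\varphi p^3}{k^4}=z^2-3sz+\frac{3\varphi p^2}{k^4}(Y-s).
$$

Indeed, choose

$$
N=-\frac13\varphi^2p-\frac{2p^3}{9k^2}+\Big(\alpha_1-\frac\kappa8\Big)\frac{\varphi^3p}{k^2}+\Big(\frac\kappa8-\alpha_3\Big)\frac{\varphi p^3}{k^4}.
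$$

Since $|\varphi|\le4\varepsilon_1$ and $k\ge k_0$, we obtain

$$
\Gamma_{A,B}+\partial_xN=A\Big(Y-\frac{B_1s+\frac23z}{2A}\Big)^2+\frac\kappa8(s+z)^2+O(\varepsilon_1)(s+z)(|Y|+s).
$$

For $\varepsilon_1$ small, this is at least $c_0\big(Y^2+(s+z)^2\big)$. Moreover $|N|\le C|p|(s+z)$, so (3.2) holds in this case too.

Fourth, with $N$ chosen according to the case, we define

$$
h=G+\lambda^{-4}\partial_xN,\qquad R=-\partial_x\big(\tfrac12k^2w^2\big)+v\lambda Zw_x-\lambda^{-4}N.
$$

Then (B.2) is the first identity in (3.3). After decreasing $\varepsilon_1$ once more, (B.3) gives $\lambda^4h\ge\frac12(\Gamma_{A,B}+\partial_xN)$ wherever $a\le\varepsilon_1$. At such points,

$$
h\ge c_0(Y^2+\varphi^4),\qquad |N|\le Ca\sqrt h.
$$

Since $|Z|\le C|Y|$ and $u^4\le C(\varphi^4+Z^2)$, it follows that $h\ge c_0(Z^2+u^4)$, and $R$ has the required form.

Finally, we treat the three remaining quantities. By (B.1),
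$$
w_x^2=(ww_x)_x+k^2w^2+w(Z+u^2).
$$
We combine this with $2J=u_x^2-k^2u^2-\frac23\lambda u^3$, with $u^2-\lambda^2w^2=Z(u+\lambda w)$, and with (2.6). The other identities in (3.3) then hold with

$$
\begin{aligned}
2J^\flat&=\partial_x\big(2\lambda Zw_x+\lambda^2ww_x\big)-2\lambda Zw_{xx}+\lambda^2w(Z+u^2)-k^2Z(u+\lambda w)-\tfrac23\lambda u^3,\\
2K_E&=\partial_x(ww_x)+w(Z+u^2)+vZ(u+\lambda w)+\tfrac23vu^3,\\
K_P&=vJ^\flat+\frac1\lambda uZ+\frac2{3\lambda}u^3.
\end{aligned}
$$

Where $a\le\varepsilon_1$, we have $|Z|+|w_{xx}|\le Ca$. Hence the expressions under $\partial_x$ are bounded by $Ca^2$, and all other terms are bounded by $Ca(|Z|+u^2)\le Ca\sqrt h$. This proves (3.4). ∎
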